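# Counting the extended states of a non-Hermitian chain with emergent compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of randomly oriented gain–loss dipoles has $\mathrm{SU}(2)$ transfer matrices on two real energy bands. We determine rigorously how many extended states this produces. On a ring of $L$ dipoles of strength $0<V<1$ with twist $K$, the number of real eigenvalues in the bands, divided by $\sqrt L$, converges to $\sqrt{32(1-V^2)/(3\pi V^2)}\,\sin^2K$. The exponent is thus $1/2$, in place of the disorder-dependent values fitted earlier. These states have participation ratio $3/4$ of the system size. Off the bands the localization length is finite, and it diverges as $(\mathrm{Im}\,E)^{-2}$. In the crossover layer of width $L^{-1/2}$ we find the eigenvalue density in closed form. Extended states number of order $\sqrt L$ for every twist, including periodic boundary conditions. The results also hold for a family of chains with continuous disorder.

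*Introduction.—* Few mechanisms defeat Anderson localization [1] in one dimension. Correlated disorder can do so at isolated energies [2]. Non-reciprocal hopping does so along curves [3], although the resulting states were recently argued to be critical, with a size-independent participation ratio [4].

Mo, Xiao, Moessner and Zhao [5] found a mechanism that keeps the hopping reciprocal. If an imaginary potential is arranged in dipoles $(\pm iV,\mp iV)$, the transfer matrices can be conjugated into $\mathrm{SU}(2)$ for real energies with $E^2+V^2<2|E|$. This statement concerns a prescribed energy, and does not show that a ring has any eigenvalues there. Their numerics suggested $L^\alpha$ such eigenvalues, with $\alpha$ between $0.2$ and $0.4$ depending on $V$. They also saw extended states at complex energies and asked whether these are a finite-size effect.

Here we settle both questions. We prove that $\alpha=1/2$, find the prefactor, and describe the spectrum and eigenstates near the bands. Square-root counts are known for real Ginibre matrices [6], and were seen numerically in higher-dimensional non-Hermitian metals [7]. The closest solved problem is the Zakharov–Shabat equation with white noise, for which Kazakopoulos and Moustakas [8] computed the infinite-volume Lyapunov exponent and density of states. Their exponent also vanishes quadratically at the real axis. The states counted here are a vanishing fraction of the spectrum, so infinite-volume quantities do not resolve them.

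We first introduce the model and a normal form for its transfer matrix. We then state the results for the real and the complex spectrum. The proofs are in the Appendix and the Supplementary Material (SM).

*The model.—* Consider $2L$ sites with $\Psi_{n+2L}=e^{iK}\Psi_n$, $K$ real, and
$$
\begin{aligned}
E\Psi_{2j-1}&=\Psi_{2j-2}+t_j\Psi_{2j}-iv_j\Psi_{2j-1},\\
E\Psi_{2j}&=t_j\Psi_{2j-1}+\Psi_{2j+1}+iv_j\Psi_{2j}.
\end{aligned}\tag{1}
$$
We take $v_j=r\tan\phi_j$ and $t_j=r/\cos\phi_j$, with $r>0$ fixed. The angles $\phi_j$ are independent and identically distributed. Their law is symmetric, is supported in a compact subset of $(-\pi/2,\pi/2)$, and is not concentrated at $0$.

The **binary chain** of Ref. [5] is the case $\phi_j=\pm\arcsin V$, $r=\sqrt{1-V^2}$, with $0<V<1$. Then $t_j=1$ and $v_j=\pm V$. The case $V\ge1$ is treated in SM 4.

The disorder enters the limit laws through one number,
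$$
\Gamma=\frac{\mathbb E\cos^2\phi}{\mathbb E\sin^2\phi},\qquad \kappa\equiv\sqrt{4\Gamma L/3}.
$$
For the binary chain, $\Gamma=(1-V^2)/V^2$. Throughout, $c$ and $C$ are positive constants independent of $L$ and $K$. The participation ratio is $\mathrm{PR}=(\sum_n|\Psi_n|^2)^2/\sum_n|\Psi_n|^4$.

*Emergent compactness.—* Parametrize the energy by
$$
E^2=1+r^2+2r\cos\theta,\qquad \theta=x+i\eta. \tag{2}
$$
Real $\theta$ corresponds to the **bands** $|1-r|\le|E|\le1+r$ on the real axis. For the binary chain their ends are the mobility edges of Ref. [5].

For $\sin\theta\ne0$, a single disorder-independent similarity transformation turns every dipole transfer matrix into
$$
g_j(\theta)=e^{i\theta\sigma_3}e^{i\phi_j\sigma_1}, \tag{3}
$$
where $\sigma_a$ are the Pauli matrices (see the Appendix). This is the transfer matrix of the focusing Ablowitz–Ladik problem [9]. It is unitary for real $\theta$ whatever the value of $\phi_j$, so compactness does not require binary disorder.

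With $T_n=g_n\cdots g_1$, the eigenvalues are given by the zeros of
$$
f_L(\theta)=\mathrm{Tr}\,T_L(\theta)-2\cos K. \tag{4}
$$
This function has $2L$ zeros $\theta_k$ modulo $2\pi$. Each pair $\pm\theta_k$ labels a pair of eigenvalues $\pm E$.

Let $\lambda$ be the Lyapunov exponent per site, that is, the inverse localization length.

**Theorem 1.** *For $E$ in any bounded set, $c\eta^2\le\lambda(E)\le C\eta^2$. In particular, $\lambda$ vanishes only on the bands. If $\sin2x\ne0$, then $\lambda=\Gamma\eta^2/3+O(|\eta|^3)$.*

For the binary chain, let $E=E_0+i\epsilon$ with $E_0$ inside a band and $E_0^2\neq2-V^2$. The theorem then reads
$$
\lambda=\frac{1-V^2}{3V^2}\,\frac{4E_0^2}{4E_0^2-(E_0^2+V^2)^2}\,\epsilon^2+O(|\epsilon|^3). \tag{5}
$$

*Real spectrum.—* As in Ref. [5], let $N_{\rm d}$ be the number of eigenvalues in the bands.

**Theorem 2.** *(a) For every $K$, as $L\to\infty$,*
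$$
\frac{N_{\rm d}}{\sqrt L}\longrightarrow\sqrt{\frac{32\,\Gamma}{3\pi}}\;\sin^2K\quad\text{in mean square.} \tag{6}
$$
*(b) Let $I$ be a compact set of real $\theta$ on which $\sin2\theta\neq0$. For large $L$, with probability at least $1-1/L$, every eigenstate with $\theta\in I$ has*
$$
\frac{\mathrm{PR}}{2L}=\frac34+O\Big(\sqrt{\log L/L}\Big).
$$

Equation (6) has a simple interpretation. In a Hermitian chain the dipoles would all advance the phase of $T_L$ in the same direction as the energy increases. Here their contributions are randomly rotated, so $T_L(\theta)$ moves on $\mathrm{SU}(2)$ at a speed of order $\sqrt L$. It gives an eigenvalue whenever it crosses the sphere $\mathrm{Tr}\,T=2\cos K$, whose area is proportional to $\sin^2K$. A related contrast between hitting a sphere and hitting the identity appears for scaled rotation walks [10].

*Complex spectrum.—* Theorem 1 singles out the layer $|\eta|\sim L^{-1/2}$, where the localization length is comparable to $L$. The eigenvalue density in this layer is universal within the family (1).

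**Theorem 3.** *For every $K$ and every continuous, compactly supported function $\varphi$ on $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$,*
$$
\frac1\kappa\sum_k\varphi(\mathrm{Re}\,\theta_k,\kappa\,\mathrm{Im}\,\theta_k)\longrightarrow\int_0^{2\pi}\!dx\int dy\,\varphi(x,y)D_K(y)
$$
*in mean square, where*
$$
2\pi D_K(y)=\sqrt{\tfrac8\pi}\,\sin^2K\;\delta(y)+\mathrm{erf}\frac{|y|}{\sqrt2}+\sqrt{\tfrac2\pi}\,\cos^2K\;|y|\,e^{-y^2/2}. \tag{7}
$$

The first and last terms have total weight $\sqrt{8/\pi}$ for every $K$. The twist therefore moves eigenvalues between the real axis and its immediate neighborhood. The next theorem shows that extended states persist after this move.

**Theorem 4.** *(a) For large $L$, with probability at least $1-1/L$, every eigenstate with $\eta\ne0$ has $\mathrm{PR}\le C\eta^{-2}\log L$.*

*(b) Let $N_\varepsilon$ count the eigenvalues that have an eigenstate with $\mathrm{PR}\ge\varepsilon L$. For all sufficiently small $\varepsilon>0$, every $K$ and large $L$,*
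$$
c\sqrt L\le\mathbb E N_\varepsilon\le C_\varepsilon\sqrt L .
$$

Thus delocalization at a fixed non-real energy is a finite-size effect. For $V=0.6$ and $E=1+0.01i$, the leading term of Eq. (5) gives a localization length of about $9\times10^3$ sites. This is comparable to the largest systems of Ref. [5], where such states still looked extended.

*Discussion.—* Emergent compactness yields of order $\sqrt L$ extended states for every twist. The twist determines how many of them have exactly real energy. For $K=0,\pi$, all but $o(\sqrt L)$ of them are complex.

The exponents fitted in Ref. [5] cannot be asymptotic. We prove no rate of convergence in Eq. (6), so we do not account for the fitted values. We also do not count the localized real eigenvalues outside the bands. The higher correlation functions in the crossover layer are determined by the random function $F$ of SM 2, and it would be interesting to compute them.

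# End Matter

*Appendix.—* We derive Eqs. (3) and (4), and collect the group theory used later.

By Eq. (1), the vector $(\Psi_{2j-1},\Psi_{2j-2})^T$ is mapped to $(\Psi_{2j+1},\Psi_{2j})^T$ by
$$
\mathcal M_j=\frac1{t_j}\begin{pmatrix}E^2-r^2&-E+iv_j\\E+iv_j&-1\end{pmatrix}
=\frac{a+(m+E\sigma_1)\sigma_3+iv_j\sigma_1}{t_j}. \tag{8}
$$
Here $a=(E^2-r^2-1)/2=r\cos\theta$ and $m=a+1$, so that $m^2-E^2=-r^2\sin^2\theta$.

If $\sin\theta\neq0$, define $\chi$ by $e^{\pm2\chi}=(m\pm E)/(ir\sin\theta)$. Then
$$
(m+E\sigma_1)\sigma_3=ir\sin\theta\;e^{\chi\sigma_1}\sigma_3e^{-\chi\sigma_1}.
$$
Since $\cos\phi\,e^{i\theta\sigma_3}+i\sin\phi\,\sigma_1=e^{i\theta\sigma_3/2}e^{i\phi\sigma_1}e^{i\theta\sigma_3/2}$, we obtain
$$
\mathcal M_j=Pg_jP^{-1},\qquad P=e^{\chi\sigma_1}e^{-i\theta\sigma_3/2},\qquad \|P\|\,\|P^{-1}\|\le\frac{C}{|\sin\theta|}, \tag{9}
$$
where the bound holds for bounded $E$. For real $\theta$, the two rows of $P$ have equal norm.

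If $\sin\theta=0$, the $\mathcal M_j$ are triangular in an eigenbasis of $\sigma_1$, with diagonal entries of modulus one. Hence $\lambda=0$ at the band edges as well.

The characteristic polynomial of a periodic tridiagonal matrix is $\prod_jt_j\,(\mathrm{Tr}\,\mathcal M_L\cdots\mathcal M_1-2\cos K)$. This gives Eq. (4), with multiplicities. The Hamiltonian is bounded uniformly in $L$, so all eigenvalues have $|\eta|\le h$ for a constant $h\ge1$.

For real $x$, let $\mathcal R_x$ average a function on the Bloch sphere over the rotation induced by $g(x)$.

**Lemma 1.** *Let $\mathcal G_\theta$ be the closed group generated by the possible values of $g(\theta)$.*

*(a) If $\sin2\theta\neq0$, then $\mathcal G_\theta$ preserves no set of one or two lines in $\mathbb C^2$.*

*(b) If $\theta$ is not real, then $\mathcal G_\theta$ is unbounded.*

*(c) If $x$ is real and $\sin2x\ne0$, then $1-\mathcal R_x$ is invertible on the spherical harmonics of degrees 1 and 2.*

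*(d) For almost every real pair $(x_1,x_2)$, the possible values of $(g(x_1),g(x_2))$ generate a dense subgroup of $\mathrm{SU}(2)^2$.*

*Proof.* Take $\phi_0>0$ in the support of $\phi$. Up to a common conjugation, $\mathcal G_\theta$ contains $h_\pm=\cos\phi_0\,e^{i\theta\sigma_3}\pm i\sin\phi_0\,\sigma_1$. We have
$$
\mathrm{Tr}\,h_\pm=2\cos\phi_0\cos\theta,\qquad \mathrm{Tr}\,h_+h_-=2-4\cos^2\phi_0\sin^2\theta .
$$

(a) A common eigenvector of $h_\pm$ would be an eigenvector of both $\sigma_1$ and $\sigma_3$, which is impossible. A matrix that exchanges two lines is traceless, and $h_\pm$ are not.

(b) In a bounded group both traces lie in $[-2,2]$. This forces $\theta$ to be real.

(c) By strict convexity of the $L^2$ norm, a harmonic fixed by $\mathcal R_x$ is fixed by all of $\mathcal G_x$. A nonzero invariant vector, or traceless quadratic form, has an invariant axis. Such an axis is an invariant pair of lines in $\mathbb C^2$, contradicting (a).

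(d) A proper closed subgroup of $\mathrm{SU}(2)$ either preserves a pair of lines or is conjugate to one of three finite polyhedral groups. The latter allow only finitely many traces. So $\mathcal G_x=\mathrm{SU}(2)$ for all but finitely many $x$ modulo $2\pi$.

A proper closed subgroup of $\mathrm{SU}(2)^2$ that projects onto both factors has as its Lie algebra the graph of an automorphism of $\mathfrak{su}(2)$. The two components of each element are then conjugate up to sign. This requires $|\cos x_1|=|\cos x_2|$. ∎

# Supplementary Material

## SM 1. Growth of the transfer matrices

We use Furstenberg's theorem in the following form [11]. Suppose that bounded i.i.d. matrices in $\mathrm{SL}(2,\mathbb C)$ generate an unbounded group that preserves no set of one or two lines. Then $n^{-1}\mathbb E\log\|T_nu\|$ converges to the Lyapunov exponent, uniformly over unit vectors $u$, and this exponent is positive.

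### A. Estimates uniform in the energy

**Lemma 2.** *For all $\theta$ and $p\ge1$,*
$$
\mathbb E\|T_n\|^p\le C_p\,e^{C_pn\eta^2}. \tag{S1}
$$
*For $\eta$ in a bounded range, all $x$ and all unit vectors $u$,*
$$
\Pr\big(\|T_nu\|\le e^{cn\eta^2}\big)\le Ce^{-cn\eta^2}. \tag{S2}
$$
*Equation (S2) also holds for $T_n^\dagger$ and $T_n^{-1}$.*

*Proof.* First let $|\eta|\le\eta_0$, a small constant. Put $\mu=\mathbb E\cos2\phi$ and $s=\mathbb E\sin^22\phi>0$, so that $\Gamma=(1+\mu)/(1-\mu)$.

Let $\mathbf n_j$ be the Bloch vector of $u_j=T_ju$. Let $z_j$ be the third Bloch component of $e^{i\phi_j\sigma_1}u_{j-1}$. Applying $e^{i\theta\sigma_3}$ gives
$$
\log\frac{\|u_j\|}{\|u_{j-1}\|}=\tfrac12\log(\cosh2\eta-z_j\sinh2\eta)=-\eta z_j+\eta^2(1-z_j^2)+O(|\eta|^3),
$$
$$
n_{j,3}=\frac{z_j\cosh2\eta-\sinh2\eta}{\cosh2\eta-z_j\sinh2\eta}=z_j-2\eta(1-z_j^2)+O(\eta^2).
$$
Write $\mathbb E_j$ for the expectation given $\phi_1,\dots,\phi_j$. The symmetry of $\phi$ gives
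$$
\mathbb E_jz_{j+1}=\mu\,n_{j,3},\qquad \mathbb E_jz_{j+1}^2=(1-s)\,n_{j,3}^2+s\,n_{j,2}^2. \tag{S3}
$$
Summing the first identity over $j$ yields
$$
(1-\mu)\sum_{j\le n}z_j=-2\mu\eta\sum_{j\le n}(1-z_j^2)+\text{martingale}+O(1+n\eta^2).
$$
Therefore
$$
\log\|T_nu\|=\Gamma\eta^2\sum_{j\le n}(1-z_j^2)+\eta\,\mathcal N_n+O(|\eta|+n|\eta|^3), \tag{S4}
$$
where $\mathcal N_n$ is a centered martingale with bounded increments. The Azuma–Hoeffding bound on exponential moments, applied with $u$ each basis vector, gives (S1).

The second identity in (S3) implies $\mathbb E_j(1-z_{j+1}^2)\ge s\,n_{j,3}^2$. Hence
$$
(1-z_j^2)+\mathbb E_j(1-z_{j+1}^2)\ge s-C|\eta|.
$$
Inserting this into (S4) gives $\log\|T_nu\|\ge cn\eta^2-C|\eta|+\eta\,\mathcal N'_n$, with another such martingale. Azuma's inequality gives (S2).

Now let $|\eta|\ge\eta_0$. Then (S1) follows from $\|T_n\|\le e^{n|\eta|}$. By Lemma 1 and Furstenberg's theorem, each such $\theta$ has an $n_0$ with $\inf_u\mathbb E\log\|T_{n_0}u\|>1$. This condition is open in $\theta$, so finitely many values of $n_0$ cover a compact set. Azuma's inequality for blocks of length $n_0$ gives (S2).

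Finally, up to conjugation by diagonal matrices of bounded norm, $T_n^\dagger(\theta)$ and $T_n^{-1}(\theta)$ have the laws of $T_n(-\bar\theta)$ and $T_n(-\theta)$. ∎

*Proof of Theorem 1.* The exponent per dipole is $2\lambda$, so the two-sided bound follows from Lemma 2.

By (S3), $\mathbb E_jz_{j+1}^2-\frac13$ is a degree-2 harmonic of $\mathbf n_j$. By Lemma 1(c) it equals $(1-\mathcal R_x)k$ for a harmonic $k$. Also $\mathbb E_jk(\mathbf n_{j+1})=\mathcal R_xk(\mathbf n_j)+O(\eta)$. The sum over $j$ telescopes, so
$$
\frac1n\sum_{j\le n}\mathbb Ez_j^2=\frac13+O(|\eta|+1/n).
$$
Taking the expectation of (S4) gives $2\lambda=\frac23\Gamma\eta^2+O(|\eta|^3)$. ∎

### B. Joining two independent segments

**Lemma 3.** *Let $A,B\in\mathrm{SL}(2,\mathbb C)$ with $\|A\|\ge\|B\|$. Write the singular value decomposition as $A=\|A\|\,uv^\dagger+\|A\|^{-1}u'v'^\dagger$.*

*(a) If $\|Bu\|\ge4$ and $\|B^\dagger v\|\ge4$, then $|\mathrm{Tr}\,BA|\ge7$.*

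*(b) If $\|Bv'\|\ge Q$, then $\|Aw\|+\|Bw\|\ge Q/2$ for every unit vector $w$.*

*Proof.* (a) Write $B=\|B\|\,pq^\dagger+B_1$ with unit vectors $p,q$ and $\|B_1\|=\|B\|^{-1}$. The hypotheses give $|q^\dagger u|\ge3/\|B\|$ and $|v^\dagger p|\ge3/\|B\|$. Hence $|v^\dagger Bu|\ge8/\|B\|$, and
$$
|\mathrm{Tr}\,BA|\ge\|A\|\,|v^\dagger Bu|-\|B\|/\|A\|\ge7.
$$

(b) Write $w=\alpha v+\beta v'$. Then $\|Aw\|\ge|\alpha|\,\|A\|\ge|\alpha|Q$. Also $\|Bw\|\ge|\beta|Q-|\alpha|\,\|B\|\ge|\beta|Q-\|Aw\|$. One of $|\alpha|,|\beta|$ is at least $1/2$. ∎

When $A$ and $B$ are independent, the singular vectors of each are independent of the other. Equation (S2) then bounds the probability that the hypotheses fail, whichever matrix has the larger norm.

## SM 2. Counting eigenvalues

We borrow three general ideas: passing from transfer matrices to random analytic functions [12], proving equidistribution on $\mathrm{SU}(2)$ through its representations [13], and controlling numbers of zeros by Jensen's formula [14].

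### A. An a priori bound

Let $N(x,\delta)$ count the $\theta_k$ within distance $\delta$ of a real point $x$.

**Lemma 4.** *If $R=\delta\sqrt L\ge1$, then $\mathbb E\,N(x,\delta)^p\le C_pR^{2p}$ for every $p\geq1$, uniformly in $x$.*

*Proof.* Since $N\le2L$, we may assume $\delta\le1$. Split $T_L$ into two independent halves. Lemmas 2 and 3(a) give
$$
\Pr\big(|f_L(x+i\delta)|<1\big)\le Ce^{-cR^2}.
$$
Let $M$ be the maximum of $|f_L|$ on the disc of radius $4\delta$ about $x+i\delta$. The sub-mean-value inequality and (S1) give $\mathbb EM^2\le Ce^{CR^2}$. By Jensen's formula,
$$
N(x,\delta)\log2\le\log M-\log|f_L(x+i\delta)|.
$$
Hence $\Pr(N(x,\delta)>C_1R^2)\le Ce^{-cR^2}$ for some $C_1\ge2$.

Because $N$ increases with $\delta$, this bound also holds with $R$ replaced by any $R'\in[R,\sqrt L]$. Together with $N\le2L$, it controls the whole tail. ∎

### B. The scaling limit

Let $W=\sum_a\sigma_aW_a$, where $W_1,W_2,W_3$ are independent standard Brownian motions. Let $G(\zeta)\in\mathrm{SL}(2,\mathbb C)$ be the value at time 1 of the solution of
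$$
dG=\tfrac{i\zeta}2\,dW\circ G=\tfrac{i\zeta}2\,dW\,G-\tfrac38\zeta^2G\,dt,\qquad G|_{t=0}=1. \tag{S5}
$$
Explicitly, $G=e^{-3\zeta^2/8}\sum_n(i\zeta/2)^nI_n$. The iterated Itô integrals $I_n$ satisfy $\mathbb E\|I_n\|_{\rm HS}^2=2\cdot3^n/n!$, so $G$ is almost surely entire in $\zeta$. Let $U$ be Haar distributed on $\mathrm{SU}(2)$ and independent of $W$.

**Lemma 5.** *For almost every $(x_1,x_2)$, the functions $\zeta\mapsto T_L(x_b+\zeta/\kappa)$, $b=1,2$, converge jointly in law to two independent copies of $G(\zeta)U$, in the topology of locally uniform convergence. The law of the limit is invariant under real shifts of $\zeta$.*

*Proof.* Tightness follows from (S1), the sub-mean-value inequality and Montel's theorem. An entire function is determined by its values at rational points. At real points all our matrices lie in $\mathrm{SU}(2)$, so their joint law is determined by expectations of tensor products. It suffices to prove that these converge.

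Fix $(x_1,x_2)$ as in Lemma 1(d). Give the $k$th tensor factor a base point $x_{b(k)}$ and a real offset $\zeta_k$. Define
$$
X_{a,b}=\sum_{k:\,b(k)=b}i\zeta_k\sigma_a^{(k)},\qquad X=X_{3,1}+X_{3,2},\qquad A_0=\mathbb E\bigotimes_kg(x_{b(k)}).
$$
With $\epsilon=1/\kappa$, the expectation we need is $A_\epsilon^L$, where $A_\epsilon=e^{\epsilon X}A_0$ is a contraction.

Let $\Pi$ be the orthogonal projection onto the vectors invariant under $\mathrm{SU}(2)^2$. By strict convexity and Lemma 1(d), an eigenvector of $A_0$ with eigenvalue of modulus one spans a one-dimensional representation of $\mathrm{SU}(2)^2$. Such a representation is trivial, so $A_0^n\to\Pi$. For each fixed $n$,
$$
\limsup_{L\to\infty}\|A_\epsilon^L(1-\Pi)\|\le\|A_0^n(1-\Pi)\|.
$$
Therefore $A_\epsilon^L(1-\Pi)\to0$.

The triple $(X_{1,b},X_{2,b},X_{3,b})$ transforms as a vector under the $b$th copy of $\mathrm{SU}(2)$. Also $\mathbb E\,g\sigma_3g^{-1}=\mu\sigma_3$ for real $\theta$. Consequently
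$$
\Pi X\Pi=0,\qquad A_0X\Pi=\mu X\Pi,\qquad \Pi X^2\Pi=\tfrac13\sum_{a,b}X_{a,b}^2\,\Pi .
$$
Set
$$
\Lambda=\tfrac\Gamma2\Pi X^2\Pi\le0,\qquad
Z=\Pi+\frac{\epsilon X\Pi}{1-\mu}+\frac{\epsilon^2\Gamma}2(1-A_0)^{-1}(1-\Pi)X^2\Pi .
$$
Expanding in $\epsilon$ and using $\frac12+\frac\mu{1-\mu}=\frac\Gamma2$ gives $A_\epsilon Z=Z(1+\epsilon^2\Lambda)+O(\epsilon^3)$. We iterate this $L$ times. Since $L\epsilon^2=3/(4\Gamma)$ and $L\epsilon^3\to0$,
$$
A_\epsilon^L\longrightarrow\exp\Big(\tfrac18\sum_{a,b}X_{a,b}^2\Big)\Pi. \tag{S6}
$$
By (S5), this is the corresponding expectation for two independent copies of $G(\zeta)U$.

A real shift of the offsets adds to $X_{a,b}$ a multiple of the group generator $J_{a,b}$. This generator commutes with $X_{a,b}$ and annihilates $\Pi$, so (S6) is unchanged. ∎

### C. Zeros of the limit

Put $F(\zeta)=\mathrm{Tr}[G(\zeta)U]-2\cos K$.

**Lemma 6.** *The mean density of zeros of $F$ is $D_K(\mathrm{Im}\,\zeta)$. Almost surely all its real zeros are simple.*

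*Proof.* The mean density is $(2\pi)^{-1}\Delta\,\mathbb E\log|F|$. By shift invariance, it suffices to compute $\Phi(y)=\mathbb E\log|F(iy)|$.

Let $e^{\pm\rho/2}$ be the singular values of $G(iy)$. Itô's formula for $\cosh\rho=\frac12\mathrm{Tr}\,GG^\dagger$ gives
$$
d\cosh\rho=y\sinh\rho\,d\beta+\tfrac32y^2\cosh\rho\,dt,
$$
with $\beta$ a standard Brownian motion. So $\rho$ is distributed as the distance from the starting point of Brownian motion in hyperbolic 3-space at time $y^2$. Its density is [15]
$$
\sqrt{2/\pi}\;|y|^{-3}\rho\sinh\rho\;\exp\Big(-\frac{y^2}2-\frac{\rho^2}{2y^2}\Big). \tag{S7}
$$

Given $\rho$, Haar invariance shows that $\mathrm{Tr}\,GU$ has the law of $e^{\rho/2}\alpha+e^{-\rho/2}\bar\alpha$, with $\alpha$ uniform in the unit disc. This is the uniform law on the filled ellipse with semi-axes $a_1=2\cosh\frac\rho2$ and $a_2=2\sinh\frac\rho2$. Its logarithmic potential at a real point $q$ with $|q|\le a_1$ is the classical expression
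$$
\log\frac{a_1+a_2}2-\frac12+\frac{q^2}{a_1(a_1+a_2)}.
$$
Setting $q=2\cos K$ gives
$$
\Phi(y)=\tfrac12\mathbb E\rho-\tfrac12+\cos^2K\,\big(1-\mathbb E\tanh\tfrac\rho2\big).
$$

Let $y>0$ and let $\xi$ be a standard normal variable. Completing the square in (S7) gives
$$
\mathbb E\rho=\mathbb E\big[(y+\xi)\,|y+\xi|\big].
$$
The identity $\sinh\rho\tanh\frac\rho2=\cosh\rho-1$ and one integration by parts give $\mathbb E\tanh\frac\rho2=\mathrm{erf}(y/\sqrt2)$. Hence
$$
\Phi'(0^+)=\sqrt{\tfrac2\pi}\,\sin^2K,\qquad
\Phi''(y)=\mathrm{erf}\frac y{\sqrt2}+\sqrt{\tfrac2\pi}\,\cos^2K\;y\,e^{-y^2/2}.
$$
Since $\Phi$ is even and continuous, its distributional second derivative is $2\pi D_K$.

For real $\zeta$, the trace has the semicircle density, which is bounded. Bulinskaya's lemma [16] states that a real $C^1$ process with uniformly bounded one-point densities almost surely has no point where it vanishes together with its derivative. ∎

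### D. Proof of Theorems 3 and 2(a)

Choose a continuous, compactly supported $\psi\ge0$ with $\int\psi=1$. The sum in Theorem 3, including its factor $1/\kappa$, equals $\int_0^{2\pi}Y_L(x)\,dx$, where
$$
Y_L(x)=\sum_{\zeta:\,f_L(x+\zeta/\kappa)=0}\psi(\mathrm{Re}\,\zeta)\,\varphi(x+\mathrm{Re}\,\zeta/\kappa,\ \mathrm{Im}\,\zeta).
$$
By Lemma 4, all moments of $Y_L(x)$ are bounded uniformly in $x$ and $L$.

By Lemma 5 and Hurwitz's theorem, $Y_L(x_1)$ and $Y_L(x_2)$ converge jointly in law to independent limits for almost every pair. Their covariance therefore tends to zero. By Lemma 6, $\mathbb EY_L(x)\to\int\varphi(x,y)D_K(y)\,dy$ for almost every $x$. Dominated convergence now gives the limit of the mean and shows that the variance vanishes. This proves Theorem 3.

For $N_{\rm d}/\kappa$, take $\varphi=1$ and restrict the sum to real $\zeta$. Both $f_L$ and $F$ are real on the real axis. Under a small perturbation that preserves this property, a simple real zero stays real and a non-real zero stays non-real. By Lemma 6, the restricted sum is thus almost surely continuous at $F$. The same argument gives $N_{\rm d}/\kappa\to\sqrt{8/\pi}\,\sin^2K$ in mean square, which is Eq. (6). ∎

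## SM 3. Participation ratios

For an eigenstate, write $(\Psi_{2j+1},\Psi_{2j})^T=Pu_j$. Then $u_j=g_ju_{j-1}$, and $\|u_j\|$ is $L$-periodic.

### A. Real energies

*Proof of Theorem 2(b).* Fix $x\in I$ and an initial Bloch vector. By Lemma 1(c), each harmonic $k$ of degree 1 or 2 has the form $(1-\mathcal R_x)\tilde k$, with $\tilde k$ bounded uniformly on $I$. So $\sum_jk(\mathbf n_j)$ is a martingale with bounded increments, plus $O(1)$.

Apply Azuma's inequality to a basis of harmonics, and take a union bound over a grid of mesh $L^{-2}$ in $(x,\mathbf n_0)$. With probability at least $1-1/L$,
$$
\frac1L\sum_{j\le L}k(\mathbf n_j)=O\Big(\sqrt{\log L/L}\Big)
$$
on the whole grid. Each $\mathbf n_j$ is $O(L)$-Lipschitz in $(x,\mathbf n_0)$. The bound therefore holds for all $x\in I$ and all $\mathbf n_0$, including those selected by eigenstates.

The norm $\|u_j\|$ is constant and the rows of $P$ have equal norm. On each sublattice we thus have $|\Psi|^2=w(1+\mathbf e\cdot\mathbf n_j)$, with a unit vector $\mathbf e$ and the same constant $w$. The spherical averages of $1+\mathbf e\cdot\mathbf n$ and of its square are $1$ and $4/3$. This gives $\mathrm{PR}/2L=3/4$ with the stated error. ∎

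### B. Complex energies

Call $\mathcal D=\{|\mathrm{Re}\,\theta-x|\le\delta,\ \delta\le\pm\mathrm{Im}\,\theta\le2\delta\}$ a box, for either sign and $L^{-1/2}\le\delta\le h$. Put $R=\delta\sqrt L$ and $q=\sup_{\mathcal D}|\sin\theta|^{-1}$.

**Lemma 7.** *Let $\tau\ge C\log(2+R+q)$. Except with probability $Ce^{-\tau}$, every eigenstate with $\theta\in\mathcal D$ has $\mathrm{PR}\le C\tau/\delta^2$.*

*Proof.* Let $\ell=\lceil C_2\tau/\delta^2\rceil$ with $C_2$ large. We may assume $\ell\le L/4$, since $\mathrm{PR}\le2L$. The condition on $\tau$ ensures $L\le\ell e^\tau$. With indices modulo $L$, define the independent matrices
$$
A_j=g_{j+\ell}\cdots g_{j+1},\qquad B_j=(g_j\cdots g_{j-\ell+1})^{-1}.
$$

Call $j$ *bad at $\theta$* if $\|A_jw\|+\|B_jw\|<2e^\tau$ for some unit vector $w$. By Lemmas 2 and 3(b), this has probability at most $e^{-2\tau}$ for each $\theta\in\mathcal D$.

Call $j$ *rough* if $\delta\sup_{\mathcal D}(\|\partial_\theta A_j\|+\|\partial_\theta B_j\|)>e^{p\tau}$. By Cauchy's estimate and (S1), this has probability at most $e^{-2\tau}$ for a large fixed integer $p$. By Markov's inequality, at most $\ell$ positions are rough, except with probability $e^{-\tau}$.

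Positions at mutual distance at least $2\ell$ are bad independently. At a fixed $\theta$, the expected number of ordered $k$-tuples of bad positions separated in this way is at most $(Le^{-2\tau})^k\le(\ell e^{-\tau})^k$. If $4k\ell$ positions are bad, there are at least $\ell^k$ such tuples. This event therefore has probability at most $e^{-k\tau}$.

Take $k=2p+1$ and a net in $\mathcal D$ of mesh $\delta e^{-p\tau}$, which has $O(e^{2p\tau})$ points. Except with probability $Ce^{-\tau}$, every net point has fewer than $4k\ell$ bad positions.

Now consider an eigenstate with any $\theta\in\mathcal D$. Let $S$ consist of the rough positions and those that are bad at the nearest net point, so $|S|\le(4k+1)\ell$. For $j\notin S$ we have $\|u_{j+\ell}\|+\|u_{j-\ell}\|\ge e^\tau\|u_j\|$. Hence
$$
\sum_{j\notin S}\|u_j\|^2\le4e^{-2\tau}\sum_j\|u_j\|^2 .
$$
By Eq. (9), the corresponding fraction of the weight of $\Psi$ is at most $Cq^2e^{-2\tau}\le1/2$. At least half the weight thus lies on $2|S|$ sites. The Cauchy–Schwarz inequality gives $\mathrm{PR}\le8|S|$. ∎

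*Proof of Theorem 4(a).* The claim is trivial for $|\eta|\le L^{-1/2}$. Cover the rest of the spectrum by $O(\sqrt L)$ boxes with dyadic $\delta$. Each has $q\le\sqrt L$. Apply Lemma 7 with $\tau=C\log L$ and take a union bound. ∎

*Proof of Theorem 4(b).* For the upper bound, fix a large $R_0=R_0(\varepsilon)$. By Lemma 4, the strip $|\eta|\le R_0/\sqrt L$ contains $O_\varepsilon(\sqrt L)$ eigenvalues on average. At each dyadic $R\ge R_0$ there are $O(\sqrt L/R)$ boxes, of two kinds.

- If $q\le R^3$, apply Lemma 7 with $\tau=c\varepsilon R^2$. By Lemma 4 and Cauchy–Schwarz, the box contributes at most $CR^2e^{-\tau/2}$ to $\mathbb EN_\varepsilon$.
- Since $|\sin\theta|^2=\sin^2x+\sinh^2\eta$, boxes with $q>R^3$ exist only if $\delta<R^{-3}$, and there are $O(R^{-3}/\delta)$ of them. By Lemma 4 they contribute $O(\sqrt L/R^2)$ in total.

The sum over dyadic $R$ is $O_\varepsilon(\sqrt L)$.

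For the lower bound, consider the rectangle $\pi/6\le x\le\pi/3$, $|\eta|\le L^{-1/2}$. By Theorem 3 it contains at least $c\sqrt L$ eigenvalues on average. Cover it by $O(\sqrt L)$ discs of radius $2/\sqrt L$ with real centers.

For one disc, let $M$ be the supremum of $L^{-1}\sum_j\|T_j(\theta)\|^4$. The sub-mean-value inequality and (S1) give $\mathbb EM\le C$. For $\|u_0\|=1$ we have $\|T_j\|^{-1}\le\|u_j\|\le\|T_j\|$, so
$$
\frac1L\sum_j\|u_j\|^4\le M,\qquad \frac1L\sum_j\|u_j\|^2\ge M^{-1/2}.
$$
Equation (9) then gives $\mathrm{PR}\ge cL/M^2$.

By Markov's inequality, Lemma 4 and Cauchy–Schwarz, the disc contains on average at most $C\varepsilon^{1/4}$ eigenvalues with $\mathrm{PR}<\varepsilon L$. For small $\varepsilon$, removing these leaves at least half of the $c\sqrt L$ eigenvalues. ∎

## SM 4. The binary chain with $V\ge1$

**Proposition.** *For $t_j=1$ and equally likely $v_j=\pm V$ with $V\ge1$, the Lyapunov exponent vanishes exactly at $E^2=2-V^2$ and at $E=\pm1\pm i\sqrt{V^2-1}$.*

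*Proof.* Equation (8) holds with $r^2=1-V^2$. Write $\mathcal M_\pm=a+B\pm iV\sigma_1$. The matrix $B$ is nonzero, anticommutes with $\sigma_1$, and satisfies $B^2=a^2-r^2$.

The product $\mathcal M_+\mathcal M_-^{-1}$ has trace $2-4V^2\le-2$ and is not $-1$. The group is therefore unbounded. If $a\ne0$ and $a^2\ne r^2$, the argument of Lemma 1(a) applies, and Furstenberg's theorem gives $\lambda>0$.

If $a=0$, then $\mathcal M_\pm^2=-1$. A product of $n$ factors reduces to an alternating word whose length is the modulus of a simple random walk. This length is $o(n)$, so $\lambda=0$.

If $a^2=r^2$, both matrices are triangular in an eigenbasis of $\sigma_1$. Each diagonal entry takes the two reciprocal values $a\pm iV$ with equal probability, so again $\lambda=0$.

The conditions $a=0$ and $a^2=r^2$ give the stated energies. ∎
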